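# Exact one-loop corrections to the photon propagator in de Sitter QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop photon form factor of spinor QED on Euclidean de Sitter space without expanding in the curvature, the momentum or the fermion mass. Its spectral density is an explicit product of gamma functions. The resulting momentum-subtraction $\beta$-function is positive, decreases strictly with the mass, and decouples quadratically at low momenta even for a massless fermion. We obtain the charge at the photon pole in closed form for all $m/H$, together with the factor that switches off the anomalous damping of the electric field. We also show, for an arbitrary compact background, that the previously reported nonlocal scheme dependence of the form factor is absent.

PACS: 04.62.+v; 11.10.Hi; 12.20.-m

Keywords: QED, de Sitter space, form factors, decoupling, conformal anomaly

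## I. Introduction

Virtual charged particles make the propagation of light sensitive to space-time curvature. For spinor QED this effect is known in several limits. Drummond and Hathrell [1] found the leading local terms for a heavy fermion. Gonçalves, de Berredo-Peixoto and Shapiro [2] obtained the mass-dependent form factor of the $F_{\mu\nu}^2$ term and its $\beta$-function, leaving aside terms of order $RF^2$ and higher. The nonlocal terms linear in the curvature follow from third-order covariant perturbation theory [3] or from triangle diagrams [4]. Beyond that order, there are results in the Penrose limit [5] and for massless fermions on conformally flat spaces [6].

Two cosmological situations call for more than these limits. (1) During inflation the fermion mass $m$, the Hubble rate $H$ and the photon momentum $p$ can be comparable, so that no expansion parameter is available. (2) The evolution of primordial electromagnetic fields depends on how the conformal anomaly is switched off as $m/H$ grows.

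The closest results at finite curvature are the following.

- The photon self-energy of *scalar* QED has been computed in de Sitter space [7, 8] and in anti-de Sitter space [9].
- The spin-one fermion bubble has been treated in three-dimensional anti-de Sitter space [10].
- The de Sitter Källén–Lehmann technique, which we use below, was developed in [11]. It was applied to the fermion loop with *Yukawa* vertices in [12].
- Hayashinaka, Fujita and Yokoyama [13] computed the fermion current induced by a constant electric field. Its weak-field limit is the value of the photon form factor at the single point $p^2=2H^2$.

We have not found the full form factor of massive spinor QED in de Sitter space in the literature.

This leaves two questions.

1) Is the form factor unique? In [2, 14] two ways of squaring the Dirac operator were reported to give different nonlocal terms and different decoupling laws.

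2) What is the form factor when $p$, $m$ and $H$ are all arbitrary?

The first answer is yes. To state the second, consider the four-sphere of radius $1/H$ and put $M=m/H$. The renormalized one-loop action, quadratic in the field, is

$$
\Gamma_2=\frac{e^2}{24\pi^2}\int d^4x\sqrt g\;F_{\mu\nu}\,\Phi(\Delta)\,F^{\mu\nu}. \tag{1}
$$

Here $\Delta$ is the Hodge Laplacian, with eigenvalues $p^2=(\ell+1)(\ell+2)H^2$, $\ell\ge1$, and $e$ is the flat-space Thomson charge. We prove that

$$
\Phi(p^2)=\Phi(0)-\frac{p^2}{2}\int_{H^2/4}^\infty\frac{\rho\;ds}{s\,(s+p^2)}, \tag{2}
$$

$$
\rho=\tanh(\pi\lambda)\left(1+\frac{2m^2}{s+2H^2}\right)\left|\frac{\Gamma(z+iM)\,\Gamma(z-iM)}{\Gamma(z)^2}\right|^2, \tag{3}
$$

$$
\Phi(0)=\ln M+\frac56+M^2-\Psi-M(1+M^2)\,\partial_M\Psi . \tag{4}
$$

In these formulas $s=(\lambda^2+\frac14)H^2$, $z=\frac34+\frac{i\lambda}{2}$ and $\Psi=\mathrm{Re}\,\psi(1+iM)$, where $\psi$ is the digamma function.

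Sect. II deals with the scheme dependence. In Sect. III we reduce the loop on the sphere to a one-dimensional integral, and in Sect. IV we find its spectral representation. Sect. V gives closed expressions and compares them with known results. Sects. VI and VII treat the $\beta$-function, the running charge and the violation of conformal symmetry. Sect. VIII contains our conclusions.

## II. Independence of the calculational scheme

Consider a closed Riemannian spin manifold of even dimension, with Hermitian gamma matrices and $m>0$. Put

$$
D_\pm=m\pm\gamma^\mu\nabla_\mu,\qquad O=D_+D_-,\qquad V=-ie\gamma^\mu A_\mu .
$$

The effective action is $\Gamma=-\mathrm{Ln\,Det}(D_++V)$. Up to $A$-independent terms, the two schemes of [2] are

$$
\Gamma^{\rm I}=-\tfrac12\mathrm{Ln\,Det}\big[(D_++V)(D_--V)\big],\qquad
\Gamma^{\rm II}=-\mathrm{Ln\,Det}\big[(D_++V)D_-\big]. \tag{5}
$$

The determinants are defined by proper-time integrals with a lower cutoff $\tau_0$.

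Take $A=A_1+A_2$, where the two fields have disjoint supports, so that $V_1V_2=0$. Let $Z$ be the part of a bracket in (5) that is linear in $V$. By Duhamel's formula, the term of $-\mathrm{Ln\,Det}$ bilinear in $A_1$ and $A_2$ is

$$
\iint_{\tau_1+\tau_2>\tau_0}d\tau_1d\tau_2\;\mathrm{Tr}\big(Z_1e^{-\tau_1O}Z_2e^{-\tau_2O}\big)\;\longrightarrow\;\mathrm{Tr}\big(Z_1O^{-1}Z_2O^{-1}\big). \tag{6}
$$

The limit $\tau_0\to0$ exists because the heat kernel vanishes exponentially between separated points.

In scheme II we have $Z=VD_-$, and (6) equals $\mathrm{Tr}(V_1D_+^{-1}V_2D_+^{-1})$. In scheme I we have $Z=VD_--D_+V$. The cross terms contain $V_1V_2$ and vanish, which leaves

$$
\tfrac12\sum_\pm\mathrm{Tr}\big(V_1D_\pm^{-1}V_2D_\pm^{-1}\big).
$$

Conjugation by the chirality matrix shows that the two summands are equal. Both schemes therefore give

$$
\Gamma_2=\frac{e^2}{2}\iint A^a(x)K_{ab}(x,y)A^b(y),\qquad
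K_{ab}=-\mathrm{tr}\big[\gamma_aS(x,y)\gamma_bS(y,x)\big] \tag{7}
$$

at $x\neq y$, where $S=D_+^{-1}$. Their difference is supported on the diagonal, so it is local. This agrees with the general locality of the multiplicative anomaly [15].

The origin of the discrepancy can be identified. In flat space the two form factors of [2] differ by

$$
k_1^{FF}-k_2^{FF}=-\frac{4m^2}{p^2}\,Y-\frac13,\qquad
Y=-\frac12\int_0^1dx\,\ln\Big[1+x(1-x)\frac{p^2}{m^2}\Big]. \tag{8}
$$

In our sign convention they enter the action as $\frac{e^2}{2(4\pi)^2}\int Fk^{FF}F$. For transverse $A$, the nonlocal part of (8) thus contributes $-\frac{4e^2m^2}{(4\pi)^2}\int A\,Y A$.

On the other hand, in scheme II the operator $Z$ contains the term $mV$. Its square contributes

$$
\frac{m^2}{2}\,\mathrm{Tr}\big(VO^{-1}VO^{-1}\big)=-\frac{4e^2m^2}{(4\pi)^2}\int A_\mu YA^\mu+\text{local terms}. \tag{9}
$$

The second-scheme result of [2] contains no such term. Once it is restored, the nonlocal difference cancels exactly.

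## III. The current correlator on the sphere

In Sects. III–V we set $H=1$. Let $\theta$ be the geodesic distance, $n_a=\nabla_a\theta$ and $w=\sin^2(\theta/2)$. A prime denotes $d/d\theta$. The Dirac propagator has the form [16]

$$
S(x,y)=\frac{1}{2\pi^2}\big[a(\theta)+b(\theta)\gamma^cn_c\big]\,U(x,y), \tag{10}
$$

where $U$ is the spinor parallel propagator and

$$
a'-\tfrac32\tan\tfrac\theta2\;a+Mb=0,\qquad b'+\tfrac32\cot\tfrac\theta2\;b+Ma=0 . \tag{11}
$$

The solution that is regular at the antipode and has $b\sim\theta^{-3}$ is

$$
b=\frac{f}{8w^{3/2}},\qquad a=\frac{\sqrt{1-w}\;g}{8w}, \tag{12}
$$

$$
f=|\Gamma(2+iM)|^2\;{}_2F_1(iM,-iM;2;1-w),\qquad g=-\frac1M\frac{df}{dw}. \tag{13}
$$

Put $X=\Psi+\gamma_E$, where $\gamma_E$ is Euler's constant. The standard logarithmic expansion of ${}_2F_1$ gives, up to $O(w^2\ln w)$,

$$
f=1-M^2w,\qquad g=M+Mw\big[(1+M^2)(\ln w+2X)+1-M^2\big]. \tag{14}
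$$

Now introduce

$$
L=\sin^3\theta\,(b^2-a^2),\qquad T=\sin^3\theta\,(b^2+a^2),\qquad W=2\sin^3\theta\;ab . \tag{15}
$$

With the second index parallel transported to $x$, the trace in (7) is

$$
\pi^4\sin^3\theta\;K_{ab}=L\,n_an_b-T\,(\delta_{ab}-n_an_b).
$$

Eqs. (11) imply

$$
L'=-\frac{3T}{\sin\theta},\qquad T'=-\frac{3L}{\sin\theta}-2MW,\qquad W'=-2MT . \tag{16}
$$

The first of these expresses current conservation.

We use Pauli–Villars regularization. The kernel is replaced by $\sum_jc_jK(M_j)$, with $c_0=1$, $M_0=M$ and $\sum c_j=\sum c_jM_j^2=0$. By (14), the regularized kernel is $O(\theta^{-2}\ln\theta)$. It is therefore integrable and conserved without contact terms, and it annihilates gradients. By $SO(5)$ invariance it is a multiple of the identity on each space of transverse vector harmonics.

The projector onto the harmonics of level $\ell$ is proportional to $u_\ell\,n_an_b+v_\ell(\delta_{ab}-n_an_b)$, with $u_\ell(0)=v_\ell(0)=1$ [17]. Transversality and the equation $\Delta A=p^2A$ read

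$$
3v_\ell=\frac{(u_\ell\sin^3\theta)'}{\sin^2\theta},\qquad
u_\ell-(v_\ell\sin\theta)'=\frac{p^2}{3}\,u_\ell\sin^2\theta . \tag{17}
$$

Set $\nu=\ell+\frac32$, so that $p^2=\nu^2-\frac14$. Eliminating $v_\ell$ gives

$$
u_\ell''+5\cot\theta\,u_\ell'+\big(\nu^2-\tfrac{25}{4}\big)u_\ell=0 .
$$

Thus $u_\ell$ is the normalized zonal harmonic of degree $\ell-1$ on $S^6$. In particular $|u_\ell|\le1$ and $u_1=1$.

The eigenvalue of the kernel is its trace with the projector, divided by the trace of the projector. We use (16), integrate by parts and apply (17). For the regularized functions there are no boundary terms, so the eigenvalue is

$$
\frac{1}{2\pi^2}\int_0^\pi(Lu_\ell-3Tv_\ell)\,d\theta=\frac{p^2}{6\pi^2}\int_0^\pi L\,u_\ell\sin^2\theta\,d\theta . \tag{18}
$$

Since $\int F^2=2p^2\int A^2$, the regularized form factor in (1) equals $\sum_jc_jk_\ell(M_j)$, where

$$
k_\ell(M)=\mathrm{FP}\int_0^\pi L\,u_\ell\sin^2\theta\,d\theta . \tag{19}
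$$

The symbol FP means that the integral is cut at $w=\epsilon$ and that terms proportional to $1/\epsilon$ and $\ln\epsilon$ are dropped. In (19) only a mass-independent logarithm occurs, and it cancels in the sum over $j$.

## IV. Derivation of the form factor

Eliminating $T$ and $W$ from (16), we obtain

$$
\Big[(\sin\theta\,L')'-\frac{9L}{\sin\theta}\Big]'=4M^2\sin\theta\,L' . \tag{20}
$$

Near the antipode, $b^2-a^2=\sum_nC_n\sin^{2n}\theta$ with $C_0=|\Gamma(2+iM)|^4/64$. Eq. (20) gives

$$
\frac{C_{n+1}}{C_n}=\frac{(n+\frac32)\,[(n+2)^2+M^2]}{(n+1)(n+2)(n+4)},\qquad
C_n=C_0\,\frac{(\frac32)_n\,|(2+iM)_n|^2}{n!\,(2)_n\,(4)_n}. \tag{21}
$$

Next consider the radial scalar Green function on $S^6$,

$$
G_\lambda=\frac{|\Gamma(\frac52+i\lambda)|^2}{128}\;{}_2F_1\big(\tfrac52+i\lambda,\tfrac52-i\lambda;3;1-w\big).
$$

It is positive, it obeys $G''+5\cot\theta\,G'=(\lambda^2+\frac{25}{4})G$, and it behaves as $1/(4\theta^4)$ at the origin. Green's identity yields

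$$
\int_0^\pi G_\lambda\,u_\ell\sin^5\theta\,d\theta=\frac{1}{\lambda^2+\nu^2}. \tag{22}
$$

We now prove that, with $\rho$ defined by (3),

$$
b^2-a^2=\int_0^\infty d\lambda\;\lambda\,\rho\;G_\lambda(\theta),\qquad 0<\theta\le\pi . \tag{23}
$$

Put $t=\lambda/2$. For $\theta>\pi/2$, Gauss's quadratic transformation turns the hypergeometric function in $G_\lambda$ into ${}_2F_1(\frac54+it,\frac54-it;3;\sin^2\theta)$. By the duplication formula, the coefficient of $\sin^{2n}\theta$ in $G_\lambda$ is then

$$
\frac{|z\,\Gamma(z)\,\Gamma(\frac54+n+it)|^2}{16\pi\,n!\,(3)_n}.
$$

The duplication and reflection formulas also give

$$
\lambda\tanh\pi\lambda=\frac{1}{2\pi}\left|\frac{\Gamma(\frac14+it)\,\Gamma(z)}{\Gamma(2it)}\right|^2 .
$$

The middle factor in (3) is $(|z|^2+\frac12M^2)/|z|^2$, and $|z|^2=|\frac14+it|^2+\frac12$. Hence the coefficient of $\sin^{2n}\theta$ on the right-hand side of (23) is

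$$
\frac{I(\frac54)+\frac12(1+M^2)\,I(\frac14)}{8\pi\,n!\,(3)_n}, \tag{24}
$$

where

$$
I(x)=\frac1{2\pi}\int_0^\infty dt\,\left|\frac{\Gamma(x+it)\,\Gamma(\frac54+n+it)\,\Gamma(z+iM)\,\Gamma(z-iM)}{\Gamma(2it)}\right|^2 .
$$

This is a de Branges–Wilson integral [18]. For parameters with $\mathrm{Re}\,x_j>0$, the nonreal ones occurring in conjugate pairs,

$$
\frac1{2\pi}\int_0^\infty dt\,\left|\frac{\prod_{j=1}^4\Gamma(x_j+it)}{\Gamma(2it)}\right|^2=\frac{\prod_{j<k}\Gamma(x_j+x_k)}{\Gamma(x_1+x_2+x_3+x_4)}. \tag{25}
$$

The numerator of (24) is therefore

$$
\frac{\Gamma(\frac32)\,\Gamma(n+\frac32)\,|\Gamma(2+iM)\,\Gamma(2+n+iM)|^2}{\Gamma(n+4)}\,\Big[\Big(n+\frac32\Big)+\frac{n+3}{2}\Big]. \tag{26}
$$

The bracket equals $\frac32(n+2)$, and $(3)_n=\frac12(n+2)(2)_n$. So (24) coincides with $C_n$. All terms are positive, which justifies the termwise integration and proves (23) near the antipode.

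To reach all $\theta$, expand in $1-w$ instead. The coefficients of $G_\lambda$ are again positive, and $b^2-a^2$ is analytic for $|1-w|<1$. Tonelli's theorem then extends (23) to $0<\theta\le\pi$.

We also need the dependence of $\rho$ on the mass. From (3),

$$
\partial_M\ln\rho=\frac{4M}{\lambda^2+\frac94+2M^2}-2\int_{t-M}^{t+M}\mathrm{Re}\,\psi_1\big(\tfrac34+iy\big)\,dy, \tag{27}
$$

where $\psi_1(x)=\sum_{n\ge0}(x+n)^{-2}$ is the trigamma function. Summing residues in the lower half-plane gives

$$
\psi_1\big(\tfrac12+\zeta\big)=\int_{-\infty}^\infty\frac{d\mu(\xi)}{\zeta+i\xi},\qquad
d\mu=\frac{\pi\,d\xi}{2\cosh^2\pi\xi},\qquad \mathrm{Re}\,\zeta>0 . \tag{28}
$$

Here $\mu$ is a probability measure with mean zero and variance $\frac1{12}$. It follows that $\mathrm{Re}\,\psi_1(\frac34+iy)$ is the $\mu$-average of $[4(y-\xi)^2+\frac14]^{-1}$. Applying Jensen's inequality to the joint average over $y$ and $\xi$, we find for $M>0$

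$$
\partial_M\ln\rho\le\frac{4M}{\lambda^2+\frac94+2M^2}-\frac{4M}{\lambda^2+\frac7{12}+\frac43M^2}<0 . \tag{29}
$$

Thus $0<\rho\le\tanh\pi\lambda$ for $\lambda>0$, with equality only at $M=0$.

We can now insert (23) into (19). The difference $k_\ell(M)-k_\ell(0)$ is an absolutely convergent $\theta$-integral by (14). Since $\rho-\tanh\pi\lambda$ has a fixed sign, the order of integration can be changed, and (22) applies.

The same argument applies to $k_\ell(0)-k_1(0)$, because $u_\ell-1\le0$. The resulting massless integral is

$$
\int_0^\infty\lambda\tanh(\pi\lambda)\Big[\frac{1}{\lambda^2+\nu^2}-\frac{1}{\lambda^2+\frac{25}{4}}\Big]d\lambda=\psi(3)-\psi\big(\nu+\tfrac12\big).
$$

Finally, $k_1(0)=\frac12\,\mathrm{FP}\int_0^1(1-w)^2\,dw/w=-\frac34$. Collecting the terms, we arrive at

$$
k_\ell=\kappa(\nu)+\frac34-\gamma_E,\qquad
\kappa(\nu)=-\psi\big(\nu+\tfrac12\big)+\int_0^\infty\frac{\lambda\,(\rho-\tanh\pi\lambda)}{\lambda^2+\nu^2}\,d\lambda . \tag{30}
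$$

The function $\kappa$ is holomorphic for $\mathrm{Re}\,\nu>0$ and polynomially bounded for $\mathrm{Re}\,\nu\ge1$. By Carlson's theorem, a function with these properties that vanishes at $\nu=\frac52,\frac72,\dots$ vanishes identically. Hence (30) is the only continuation of the eigenvalues in this class, and we use it to define the form factor for general $p^2$.

## V. Closed expressions and their verification

Let $\varphi_\ell={}_2F_1(-\ell,\ell+3;2;w)$ be the zonal harmonics of $S^4$, and put $E=\ell(\ell+3)=\nu^2-\frac94$. They satisfy

$$
\varphi_\ell''+3\cot\theta\,\varphi_\ell'+E\varphi_\ell=0,\qquad
2\nu\cos\theta\,\varphi_\ell=(\ell+3)\varphi_{\ell+1}+\ell\varphi_{\ell-1},
$$

$$
2\nu\sin\theta\,\varphi_\ell'=E(\varphi_{\ell+1}-\varphi_{\ell-1}),\qquad
\nu\sin^2\theta\;u_\ell=2(\varphi_{\ell-1}-\varphi_{\ell+1}).
$$

The last relation gives

$$
k_\ell=\frac2\nu(\sigma_{\ell-1}-\sigma_{\ell+1}),\qquad \sigma_\ell=\mathrm{FP}\int_0^\pi L\,\varphi_\ell\,d\theta . \tag{31}
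$$

The $\sigma_\ell$ are proportional to the eigenvalues of the Yukawa bubble. To relate them to each other, consider

$$
B=\tfrac13\sin\theta\,(\varphi_\ell''-4M^2\varphi_\ell)\,L+\varphi_\ell'\,T+2M\varphi_\ell\,W . \tag{32}
$$

By (16), the terms with $T$ and $W$ cancel in $B'$. The identities above then give

$$
\begin{aligned}
3B'&=L\big[(2E-4M^2)\cos\theta\,\varphi_\ell-(E+6+4M^2)\sin\theta\,\varphi_\ell'\big]\\
&=\frac{L}{2\nu}\big[P(\nu)\varphi_{\ell-1}-P(-\nu)\varphi_{\ell+1}\big].
\end{aligned} \tag{33}
$$

Here and below we use the following polynomials in $\nu$:

$$
\begin{gathered}
P(\nu)=\big(\nu-\tfrac32\big)\big(\nu+\tfrac12\big)\big[(\nu+\tfrac32)^2+4M^2\big],\qquad q(\nu)=E-2M^2,\\
J(\nu)=\tfrac14E(E+1+M^2)+M^2+6M^2(1+M^2)X .
\end{gathered} \tag{34}
$$

The function $B$ vanishes at $\theta=\pi$. In terms of $f$ and $g$ it reads

$$
B=\frac{(1-w)^2}{w}\Big\{\frac{\varphi_\ell''-4M^2\varphi_\ell}{12}\big[f^2-w(1-w)g^2\big]+\frac{\partial_w\varphi_\ell}{8}\big[f^2+w(1-w)g^2\big]+\frac M2\varphi_\ell fg\Big\}.
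$$

Near the origin,

$$
\varphi_\ell=1-\tfrac12Ew+\tfrac1{12}E(E-4)w^2+\dots,\qquad
\varphi_\ell''=-\tfrac14E+\tfrac14E(E-2)w+\dots
$$

Together with (14), this yields

$$
B=-\frac{q}{12w}+\frac{M^2(1+M^2)}{2}\ln w+\frac J6+o(1). \tag{35}
$$

Integrating (33) and taking finite parts, we get

$$
P(\nu)\,\sigma_{\ell-1}-P(-\nu)\,\sigma_{\ell+1}=-\nu J(\nu),\qquad \ell\ge0 . \tag{36}
$$

Since $P(\nu)-P(-\nu)=4\nu q$, Eqs. (31) and (36) combine into

$$
P(\pm\nu)\,k_\ell+2J(\nu)=-8q(\nu)\,\sigma_{\ell\pm1},\qquad\ell\ge1 . \tag{37}
$$

Two initial values are needed. The value $\sigma_1$ follows from (36) at $\ell=0$, where $P(\frac32)=0$. For $\sigma_0$, differentiate (11) with respect to $M$ to obtain

$$
\big[\sin^3\theta\,(b\,\partial_Ma-a\,\partial_Mb)\big]'=-L .
$$

The bracket equals $(1-w)^2(f\partial_Mg-g\partial_Mf)/8w$, and its finite part is read off from (14). The results are

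$$
\sigma_0=\tfrac14\partial_M\big[M(1+M^2)X\big]-\tfrac18(1+2M^2),\qquad
\sigma_1=\tfrac18+\tfrac34(1+M^2)X . \tag{38}
$$

Eqs. (31), (36) and (38) give every eigenvalue in closed form. The first two follow from (37) with the lower sign:

$$
\kappa\big(\tfrac52\big)=-\Psi-\frac34+\frac{2M(1+M^2)(M^2-2)\,\partial_M\Psi-2M^4+M^2-3}{4(1+4M^2)}, \tag{39}
$$

$$
\kappa\big(\tfrac72\big)=-\Psi-\frac56-\frac{1}{1+M^2}. \tag{40}
$$

The photon pole $p^2=0$ corresponds to $\nu=\frac12$, outside the spectrum of the sphere. To reach it, write $k(\nu)=\kappa(\nu)+\frac34-\gamma_E$ and eliminate $\sigma_{\ell+1}$ from (37):

$$
q(\nu+2)\big[P(\nu)k(\nu)+2J(\nu)\big]=q(\nu)\big[P(-\nu-2)k(\nu+2)+2J(\nu+2)\big]. \tag{41}
$$

This holds at $\nu=\frac52,\frac72,\dots$, and hence for all $\nu$ by Carlson's theorem.

At $\nu=\frac12$ the right-hand bracket equals $-8q(\frac52)\sigma_0$, by (37). We also have

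$$
P\big(\tfrac12\big)=-4(1+M^2),\qquad q\big(\tfrac12\big)=-2(1+M^2),\qquad 2J\big(\tfrac12\big)=(1+M^2)(1+12M^2X).
$$

Thus $-4k(\frac12)+1+12M^2X=16\sigma_0$, where the case $q(\frac52)=0$ follows by continuity in $M$. That is,

$$
\kappa\big(\tfrac12\big)=M^2-\Psi-M(1+M^2)\,\partial_M\Psi . \tag{42}
$$

We can also continue (30) across the imaginary axis. Extending the integral to the whole real line and picking up the poles $\lambda=\pm i\nu$ gives

$$
\kappa(\nu)-\kappa(-\nu)=-\pi\tan(\pi\nu)\Big(1+\frac{2M^2}{\frac94-\nu^2}\Big)\frac{\prod_{\pm,\pm}\Gamma(\frac34\pm\frac\nu2\pm iM)}{\prod_\pm\Gamma(\frac34\pm\frac\nu2)^2}. \tag{43}
$$

So $\kappa$ has a simple pole at $\nu=-\frac12$, with residue

$$
N(M)=\frac{2\pi M(1+M^2)}{\sinh2\pi M}. \tag{44}
$$

As $\nu\to-\frac12$ we have $P(\nu)k(\nu)\to-2(1+4M^2)N$. In this limit Eq. (41) gives

$$
\kappa\big(\tfrac32\big)=-\Psi-\frac56-\frac{\pi M(1+4M^2)}{3\sinh2\pi M}. \tag{45}
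$$

It remains to remove the regulators. At large $M$,

$$
\Psi=\ln M+\frac1{12M^2}+\frac1{120M^4}+\frac1{252M^6}+\dots,
$$

so (40) gives $\kappa(\frac72)=-\ln M-\frac56+o(1)$. By Stirling's formula, $\rho\to0$ at fixed $\lambda$. Since $\rho\le1$, dominated convergence shows that $\kappa(\nu)-\kappa(\frac72)\to0$ for every $\nu>0$.

The regularized form factor therefore tends to $\kappa+\ln(\Lambda/H)+\frac56$, where $\ln\Lambda=-\sum_{j\ge1}c_j\ln m_j$. Subtracting the usual flat-space on-shell counterterm $\ln(\Lambda/m)$, we obtain

$$
\Phi(p^2)=\kappa(\nu)+\ln M+\frac56,\qquad \nu=\sqrt{\frac{p^2}{H^2}+\frac14}. \tag{46}
$$

Together with (30) and (42), this proves Eqs. (1)–(4).

The result passes three independent tests.

*(i) Constant electric field.* A homogeneous mode of eigenvalue $p^2$ in de Sitter space behaves as $A_i\propto e^{(\nu-1/2)Ht}$. A constant electric field thus has $\nu=\frac32$, or $p^2=2H^2$. Its linear response is the conductivity $e^2H\,\Phi(2H^2)/3\pi^2$. By (45),

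$$
\Phi(2H^2)=\ln M-\Psi-\frac{\pi M(1+4M^2)}{3\sinh2\pi M}.
$$

This is exactly Eq. (4.3) of [13], which was obtained from Lorentzian mode sums with adiabatic subtraction.

*(ii) Heavy fermion.* The four values (39), (40), (42) and (45) all agree with the single expansion

$$
\Phi=\frac{7H^2-6p^2}{60\,m^2}+\frac{9p^4-42p^2H^2+41H^4}{840\,m^4}+\dots \tag{47}
$$

The $H$-independent terms are those of flat-space QED. The Drummond–Hathrell combination [1] is

$$
2R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}-26R_{\mu\nu}F^{\mu\alpha}F^\nu{}_\alpha+5RF^2+24(\nabla_\nu F^{\mu\nu})^2 .
$$

On the sphere it reduces to $(12p^2-14H^2)F^2$, in agreement with the first term of (47).

*(iii) Massless fermion.* At $M=0$ the same four values reduce to $-\psi(\nu+\frac12)$, as (30) requires.

## VI. Renormalization group, low-energy limit and decoupling

In the momentum subtraction scheme the effective charge is defined by $e^{-2}(p)=e^{-2}+\Phi(p^2)/6\pi^2$. Let $\beta_0=e^3/12\pi^2$ be the minimal-subtraction $\beta$-function. From (2), the one-loop function $\beta=p\,de/dp$ is

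$$
\beta(p,m,H)=\beta_0\;p^2\int_{H^2/4}^\infty\frac{\rho\;ds}{(s+p^2)^2}. \tag{48}
$$

By (29), $\beta$ is strictly decreasing in $m$. For all $p>0$,

$$
0<\frac{\beta}{\beta_0}\le\Big(\nu-\frac1{4\nu}\Big)\,\psi_1\big(\nu+\tfrac12\big)<\frac{p^2}{p^2+H^2/4}. \tag{49}
$$

The middle bound is attained only for $m=0$. Since $\rho\to1$ at large $s$, we have $\beta\to\beta_0$ in the UV.

For $H\to0$ at fixed $s$ and $m$, Stirling's formula gives

$$
\rho\;\to\;\Big(1+\frac{2m^2}{s}\Big)\sqrt{1-\frac{4m^2}{s}}\;\;\Theta(s-4m^2). \tag{50}
$$

Below the threshold, $\rho$ is suppressed by the factor $e^{-\pi(2m-\sqrt s)/H}$. By dominated convergence, (48) tends to the flat-space dispersion integral, which is the first of the two $\beta$-functions of [2]. Its IR limit is $\frac{e^3}{(4\pi)^2}\frac{4p^2}{15m^2}$. The alternative coefficient $\frac15$ quoted there in place of $\frac4{15}$ results from omitting the term (9).

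At finite curvature the decoupling can be bounded uniformly in the mass. Eqs. (2), (42) and (45) give the sum rule

$$
\delta(M)\equiv\int_{H^2/4}^\infty\frac{H^2\rho\;ds}{s(s+2H^2)}=\frac56+M^2-M(1+M^2)\,\partial_M\Psi+\frac{\pi M(1+4M^2)}{3\sinh2\pi M}. \tag{51}
$$

For $p\le H$ and $s\ge H^2/4$, the ratio $s(s+2H^2)/(s+p^2)^2$ lies between $\frac9{25}$ and $9$. Therefore

$$
\frac{9}{25}\,\delta(M)\,\frac{p^2}{H^2}\;\le\;\frac{\beta}{\beta_0}\;\le\;9\,\delta(M)\,\frac{p^2}{H^2},\qquad 0<p\le H. \tag{52}
$$

The function $\delta$ decreases from $\delta(0)=1$ and behaves as $1/(5M^2)$ at large $M$. The decoupling is thus always quadratic, and its scale is the larger of $m$ and $H$. In the massless case, (49) gives $\beta\simeq\beta_0\,\pi^2p^2/3H^2$ at small $p$.

## VII. Running charge and conformal violation

The transverse propagator, with the one-loop self-energy resummed, is the inverse of

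$$
p^2\Big[1+\frac{e^2}{6\pi^2}\,\Phi(p^2)\Big]. \tag{53}
$$

Because $\Phi(0)$ is finite, the photon stays massless for every $m/H$. The charge at its pole is

$$
\frac{1}{e_H^2}=\frac1{e^2}+\frac{1}{6\pi^2}\Big[\ln M+\frac56+M^2-\Psi-M(1+M^2)\,\partial_M\Psi\Big]. \tag{54}
$$

For $M\gg1$ the bracket is $7/(60M^2)$ to leading order. For $M\ll1$ it approaches $\ln M+\frac56+\gamma_E$, so that $e_H$ equals the flat-space running charge at $p=e^{-\gamma_E}H$.

The positivity of $\rho$ also controls the other poles. By (2), $\mathrm{Im}\,\Phi\neq0$ whenever $\mathrm{Im}\,p^2\neq0$. On the real interval $p^2>-H^2/4$, the function $\Phi$ decreases strictly to $-\infty$. Suppose that the right-hand side of (54) is positive. Then, in the plane cut along $p^2\le-H^2/4$, the expression (53) vanishes only at $p^2=0$ and at one positive point, the Landau pole.

Now consider a constant Weyl rescaling of the metric, which changes $H$ at fixed $\ell$. By (46), the response of the form factor is

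$$
-H\,\partial_H\Phi\big|_{\ell}=1+M\,\partial_M\kappa . \tag{55}
$$

The first term is the trace anomaly, and the second is the explicit breaking by the mass. The closed forms of Sect. V describe the whole transition. For example, at $\ell=2$ the response is

$$
1-M\partial_M\Psi+\frac{2M^2}{(1+M^2)^2}.
$$

It equals $1$ at $M=0$ and falls off as $13/(6M^2)$.

A different behavior appears on the second sheet. Classically, (53) has the two zeros $\nu=\pm\frac12$. The first is not shifted. The second is shifted by the pole of $\kappa$ with residue (44), and moves to

$$
\nu=-\frac12-\frac{e^2}{6\pi^2}\,\frac{2\pi M(1+M^2)}{\sinh2\pi M}+O(e^4). \tag{56}
$$

The analogous zero in scalar QED was found in [8] and interpreted as a quasinormal mode. With that interpretation, the homogeneous electric field decays as $\exp[-(2+e^2N/6\pi^2)Ht]$.

At $M=0$ we have $N=1$, which is the damping produced by the anomaly. For a heavy fermion, $N\simeq4\pi M^3e^{-2\pi M}$. This effect is switched off exponentially, and no finite order of the large-mass expansion can detect it.

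## VIII. Discussions and summary

We have obtained the one-loop photon form factor of massive spinor QED to all orders in the de Sitter curvature, Eqs. (1)–(4). The flat-space $\beta$-function of [2], the Drummond–Hathrell terms on this background, the massless anomaly and the conductivity of [13] are limits or special values of this one function.

Its positivity and monotonicity give the bounds (49) and (52) on the running. Its difference equation gives all eigenvalues on the sphere and the charge (54) in closed form. Its continuation gives the damping exponent (56). On a general compact background, the two calculational schemes of [2] differ only by local terms, so the nonlocal part of the quadratic action is unambiguous.

The results are restricted to one loop and to second order in $F_{\mu\nu}$, and the explicit form factor applies only to constant positive curvature. The derivations are Euclidean. Their real-time interpretation relies on the usual continuation to the Bunch–Davies state, for which the agreement with [13] is a nontrivial test. A time-dependent Hubble rate would require a separate calculation.
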